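# Double and infinitely repeated symmetry breaking of solitons in one-dimensional virtual photonic crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many times the ground-state soliton can break its mirror symmetry, as its power grows, in a crystal with competing linear and nonlinear potentials. Earlier computations revealed two spontaneous symmetry breakings (SSBs). For crystals with thin linear stripes we prove uniqueness of the ground state and find all its transitions on the whole power axis, including the low-power range where the pinning is exponentially weak. In terms of the modulation depth $V_0$ and period $D$, there are exactly two SSBs for $\pi^2/3<V_0D^2<\Lambda\approx4.06$, and exactly one on either side of this window. For arbitrary stripe widths we prove that the high-power ground state is unique and asymmetric, and we locate it. Finally, we prove that an arbitrarily weak, smooth, single-humped grading of the nonlinear stripes makes the ground state break and restore its symmetry infinitely many times.

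PACS numbers: 42.65.Tg; 42.70.Qs; 05.45.Yv; 03.75.Lm

## I. INTRODUCTION

In a linear waveguide the ground state (GS) inherits every symmetry of the guiding structure. Self-focusing removes this constraint. The resulting spontaneous symmetry breaking (SSB) is understood rigorously for double-well potentials [1] and for layered waveguides [2]. It also occurs in competing single-well linear and nonlinear potentials [3], and a cubic-quintic nonlinearity may restore the symmetry at a higher power [4].

In periodic media, competition between linear and nonlinear lattices makes the preferred position of a soliton depend on its power. This was shown for shallow lattices by means of first-order effective potentials [5], and numerically for deep ones [6]. Li, Malomed, Feng and Zhou [7] studied a *virtual photonic crystal*, in which linear stripes of higher refractive index alternate with self-focusing stripes of lower index. They found numerically that the GS breaks its symmetry, regains it, and breaks it again, and they explained the two events by separate approximations.

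Such methods cannot count the transitions over all powers. A broad soliton is pinned by a force that lies beyond all orders of the envelope expansion [8], while the position of a narrow one is set by its far tails. We are not aware of an earlier proof of the double SSB, or of a medium of this kind known to give an unlimited number of SSBs. The aim of this work is to supply both.

The model of Ref. [7] is

$$iu_z=-\tfrac12u_{xx}+V(x)(1-|u|^2)u,\tag{1}$$

where $V=0$ in the linear stripes $|x-nD|<d_1/2$, $n\in\mathbb Z$, and $V=V_0>0$ in the nonlinear stripes, of width $d_2=D-d_1$. A GS is a global minimizer of the Hamiltonian at fixed power,

$$H=\int\left[\tfrac12|u_x|^2+V\left(|u|^2-\tfrac12|u|^4\right)\right]dx,\qquad P=\int|u|^2dx.\tag{2}$$

The results are stated in Section II and proved in Section III.

## II. SOLITONS AND THEIR SYMMETRY BREAKINGS (RIGOROUS RESULTS)

GSs exist for every $P>0$. We say that a GS is of type L if it is even about the midpoint of a linear stripe, of type N if it is even about the midpoint of a nonlinear stripe, and of type A (asymmetric) otherwise. Uniqueness is always meant up to a constant phase, lattice shifts and reflection. A GS that is unique in this sense is orbitally stable.

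### A. Results for thin linear stripes

Put $\eta=V_0DP/2$, $\delta=d_1/D$, and

$$T(\xi,\eta)=\eta^2\sum_{n\in\mathbb Z}\operatorname{sech}^2\eta(\xi+n)+2\eta^2\sum_{n\ge1}\operatorname{csch}^2n\eta .\tag{3}$$

The values $T_L=T(0,\eta)$ and $T_N=T(\frac12,\eta)$ are

$$T_{L,N}=\frac{\pi^2+\eta^2}{3}\pm8\pi^2\sum_{j=1,3,5,\dots}\frac{j}{e^{j\pi^2/\eta}\mp1}.\tag{4}$$

As shown below, $T_L$ increases from $\pi^2/3$ to infinity. The function $T_N$ rises from $\pi^2/3$ to a single maximum $\Lambda$ and then decreases to zero. The first term of the series gives $\Lambda\approx4.06$, at $\eta\approx1.96$.

**Theorem 1.** *Fix $V_0D^2\ne\pi^2/3,\Lambda$. For all sufficiently small $\delta$, the GS is unique at every $P>0$. As $P$ runs from $0$ to $\infty$, the complete sequence of its types is as follows.*

| Crystal | Sequence | Number of SSBs |
|---|---|---|
| $V_0D^2<\pi^2/3$ | N, A | 1 |
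| $\pi^2/3<V_0D^2<\Lambda$ | L, A, N, A | 2 |
| $V_0D^2>\Lambda$ | L, A | 1 |

*The transition out of L lies within $O(\delta)$ of the root $\eta$ of $T_L=V_0D^2$. The transitions into and out of N lie within $O(\delta)$ of the roots of $T_N=V_0D^2$. Each transition is continuous: on its asymmetric side, the soliton's center is displaced in proportion to $|P-P_c|^{1/2}$, to leading order.*

If the series in Eq. (4) is dropped, one recovers the single-harmonic threshold of Refs. [5,7]. That approximation merges the first two transitions and misses the third.

### B. Extension to arbitrary widths and to graded stripes

The next two results require no small parameter in the underlying crystal. In particular, they apply to the crystals with $d_1=d_2$ of Ref. [7].

**Theorem 2.** *For any $V_0,d_1,d_2>0$ and all sufficiently large $P$, the GS is unique and of type A. Its intensities $|u|^2$ at the two faces of the nearest linear stripe add up to $2+O(e^{-cP})$. Its center of mass lies in a nonlinear stripe, at the distance*

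$$\frac1{V_0P}\left\{\ln\left[\frac{V_0P^2}{2}\left(1+e^{-V_0d_1P}\right)\right]+O(P^{-1})\right\}\tag{5}$$

*from the edge. For fixed $V_0$ and $D$, all of this is uniform in $0<d_1\le D/2$.*

At fixed $d_1$, the GS thus approaches the classical nonlinear surface wave [9]. The approximation of Ref. [7] has the same logarithmic form, with $V_0P^2/3$ in place of $V_0P^2/2$.

Now take $D=1$, and let $\bar x$ be the distance from $x$ to the nearest midpoint of a nonlinear stripe. Let $\chi$ be nonincreasing, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Replace $V$ in Eq. (1) by

$$\tilde V=V+\sum_{n=n_0}^{M}h_n\,\chi\!\left(\frac{\bar x-x_n}{x_n^2}\right),\qquad x_n=e^{-n^2},\quad h_n=e^{-4(n^3-n)/3}.\tag{6}$$

Here $M\le\infty$, and $n_0$ is any positive integer with $x_{n_0}\le d_2/16$.

**Theorem 3.** *There is $n_1$, independent of $M$, such that for $n_1\le n\le M$ every GS is*

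- *of type N when $e^{n^2}\le P\le2e^{n^2}$;*
- *of type A when $e^{n^2+n/2}\le P\le2e^{n^2+n/2}$.*

*For $M=\infty$, the GS of one fixed crystal therefore breaks and restores its symmetry infinitely many times.*

The profile $\tilde V$ is still monotone on each half-period. For smooth $\chi$ the added term is smooth, and it tends to zero in every $C^k$ norm as $n_0\to\infty$. A step function $\chi$ and a finite $M$ give crystals with finitely many uniform layers per period and arbitrarily many SSBs.

## III. ANALYTICAL DERIVATIONS

We set $D=1$, which replaces $V_0$ by $V_0D^2$ and $P$ by $P/D$. The letters $C,c$ denote positive constants. Two standard facts about $Q(s)=\operatorname{sech}s$ will be used [10,11].

**(F1)** Under the constraint $\int v^2=2$, the functional $E_0(v)=\int(v'^2-v^4)ds$ is minimized by the translates of $Q$. Nonnegative minimizing sequences approach this family in $H^1$. Near the family, $E_0(v)-E_0(Q)$ is at least $c$ times the squared $H^1$ distance to it.

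**(F2)** The kernel of $\mathcal L=-\partial_s^2+1-6Q^2$ is spanned by $Q'$. The function $R=(Q+sQ')/2$ satisfies $\mathcal LR=-Q$ and $\int QR=\frac12$.

### A. Reduction to the soliton's coordinate

Real stationary profiles, with the factor $e^{-i\mu z}$ removed, obey $u''=2(V-\mu)u-2Vu^3$. Let $\mu_0$ be the bottom of the linear spectrum. For $\mu\le\mu_0$ the linearized equation has positive Floquet solutions $\psi_\pm(x)=\psi_\mp(-x)$, with multipliers $e^{\pm\lambda}$, which merge at $\mu_0$.

We use the Liouville transformation (cf. Ref. [12]). Let $p=\sqrt{\psi_+\psi_-}$ and $y(x)=\int_0^xp^{-2}dx$, normalized by $y(1)=1$. Constancy of the Wronskian gives $\psi_\pm=pe^{\pm\lambda y}$, and hence

$$p''+\lambda^2p^{-3}=2(V-\mu)p.\tag{7}$$

Write $p_0,y_0$ for the case $\mu=\mu_0$. For $u=p_0f(y_0)$,

$$H-\mu_0P=\tfrac12\int(f'^2-Vp_0^6f^4)dy_0,\qquad P=\int p_0^4f^2dy_0.\tag{8}$$

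Broad trial functions show that the infimum $e(P)$ of $H-\mu_0P$ is negative. Amplitude scaling gives $e(tP)\le t^2e(P)<te(P)$ for $t>1$. The concentration-compactness argument [10], with lattice shifts, then yields existence of GSs and orbital stability of their set. This also applies to the profile (6). Each GS is positive up to a constant phase.

Let now $V=V_0(1-m)$, where $m$ is the indicator of the linear stripes, and let $\delta$ be small. The linear solution with data $(0,1)$ at $x$ equals $p^2(x)\sinh\lambda/\lambda$ at $x+1$. For bounded $\mu$, Gronwall's inequality shows that this value is within $O(\delta)$ of its value for $m=0$, which does not depend on $x$. Thus $p=1+O(\delta)$ and $y=x+O(\delta)$. Integrating Eq. (7) gives $\lambda^2=2(V_0-\mu)+O(\delta)$ and $p'=O(\delta)$.

Fix $\eta_1$, and let $0<\eta\le\eta_1$. Substitute $f=\eta V_0^{-1/2}v(s)$ with $s=\eta y_0$. Sobolev's inequality on each period gives $\int mv^2ds\le C\delta\|v\|_{H^1}^2$. Hence the scaled functional and constraint (8) are $O(\delta)$ polynomial perturbations, on $H^1$, of those in (F1), *uniformly in* $\eta$.

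Following the Lyapunov–Schmidt method [13], we solve for $(v,\omega,\beta)$ the system

$$\begin{gathered}-v''+\omega p_0^4v-2(1-m)p_0^6v^3=\beta Q'(s-\eta\xi),\\ \int vQ'(s-\eta\xi)ds=0,\qquad\int p_0^4v^2ds=2.\end{gathered}\tag{9}$$

At $\delta=0$, the solution $(Q(s-\eta\xi),1,0)$ has an invertible linearization by (F2). So there is exactly one solution in a fixed neighborhood of this point, and it lies within $O(\delta)$ of it. Let $u_{\xi,\eta}$ be the corresponding field, and put $U(\xi,\eta)=H(u_{\xi,\eta})$. These objects have three properties.

**(a)** Differentiating the constraints shows that $U_\xi$ is a nonzero multiple of $\beta$. Thus $u_{\xi,\eta}$ is stationary exactly when $U_\xi=0$. By (F1), every GS lies in one of the above neighborhoods when $\delta$ is small, with $\xi$ chosen to minimize the $L^2$ distance. Hence the GSs correspond exactly to the minimizers of $U(\cdot,\eta)$.

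**(b)** By uniqueness, reflection and the lattice shift act as $\xi\to-\xi$ and $\xi\to\xi+1$. So $U$ is even and 1-periodic in $\xi$. The orthogonality condition has a nonzero $\xi$-derivative, so the field determines $\xi$. Therefore $\xi=0$, $\xi=\frac12$ and $0<\xi<\frac12$ give types L, N and A, respectively.

**(c)** Written in the variable $y_0$, system (9) is smooth in $(\xi,\eta)$. On compact ranges of $\eta>0$, the field $u_{\xi,\eta}$ therefore equals $\eta V_0^{-1/2}\operatorname{sech}\eta(x-\xi)+O(\delta)$ in $H^1$, together with its derivatives in $\xi$ and $\eta$.

### B. Moderate powers

Let $\eta_0\le\eta\le\eta_1$, with $\eta_0>0$ fixed. The sech profile is a critical point of the uniform-medium Hamiltonian at fixed power. By (c), with $S_n=\eta^2\operatorname{sech}^2\eta(\xi+n)$,

$$U=U_0(\eta)-\delta\sum_n\left(S_n-\frac{S_n^2}{2V_0}\right)+O(\delta^2).$$

The remainder estimate holds for any fixed number of derivatives.

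The function $T$ is elliptic in $\xi$, with periods $1$ and $i\pi/\eta$ and one double pole, at $\xi_*=i\pi/(2\eta)$. The constant in Eq. (3) cancels $\sum_{n\ne0}S_n$ at $\xi_*$, and this sum is even about $\xi_*$. Thus $T=S_0+O((\xi-\xi_*)^2)$, which has two consequences.

First, $T=\eta^2/3-\wp(\xi-\xi_*)$. Equation (4) is then the classical expansion of $\wp$ at the half-periods. Also, $T_\xi<0$ on $(0,\frac12)$, with simple zeros at the ends.

Second, the elliptic function $T^2-\sum S_n^2$ has no poles, so it is constant. The effective potential is therefore a perfect square:

$$U=U_1(\eta)+\frac{\delta}{2V_0}\,[T(\xi,\eta)-V_0]^2+O(\delta^2).\tag{10}$$

Equation (4) gives $T_L'>0$. With $r=\pi^2/\eta$, it also gives

$$\frac{T_N'}{\eta}=\frac23-\frac2{\pi^2}\sum_{j\ \rm odd}j^2r^3\operatorname{sech}^2\frac{jr}2 .$$

For $\eta\le3$ we have $r\tanh(r/2)>3$, so each summand decreases with $r$. Hence $T_N'/\eta$ decreases strictly from $2/3$ on $(0,3]$. For $\eta\ge3$, each term of Eq. (3) at $\xi=\frac12$ has a negative derivative, since $(\eta/2)\tanh(\eta/2)>1$. So $T_N'$ has exactly one zero, and all the roots in Theorem 1 are simple.

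Both $U_\xi$ and $T_\xi$ vanish at $0$ and $\frac12$. Therefore

$$\Psi=\frac{V_0U_\xi}{\delta\,T_\xi}=T-V_0+O(\delta)$$

is smooth, and the estimate again holds with derivatives. Since $\Psi$ is even about $0$ and $\frac12$, the same argument gives $\Psi_\xi=T_\xi(1+O(\delta))<0$ on $(0,\frac12)$. Thus $U$ has exactly one minimizer in $[0,\frac12]$:

- it is $0$ if $\Psi(0,\eta)\le0$;
- it is $\frac12$ if $\Psi(\frac12,\eta)\ge0$;
- otherwise it is the unique zero of $\Psi$.

The simple roots of $T_{L,N}=V_0$ move by $O(\delta)$, and no new ones appear. At each transition $\Psi_\eta\ne0$ and $\Psi_{\xi\xi}\ne0$, which gives the square-root law.

### C. Low powers

As $\eta\to0$, the variable part of the leading term in Eq. (10) becomes exponentially small, so a separate argument is needed. We continue the soliton's center into the complex plane, as in the theory of separatrix splitting [14]. We then use the similarity principle for generalized analytic functions [15] to construct an exactly periodic splitting function.

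**Lemma 1.** *If $V_0\ne\pi^2/3$, there are $\eta_0,\delta_0>0$ such that $U_\xi\ne0$ for $0<\xi<\frac12$, $0<\eta\le\eta_0$ and $0<\delta\le\delta_0$.*

*Proof.* We show that every stationary $u=u_{\xi,\eta}$ is symmetric.

*Step 1: removing the linear lattice.* We have $2(\mu_0-\mu)=\omega\eta^2$. In the band-edge variables the linearized equation reads $f''=\omega\eta^2p_0^4f$, so $\lambda=\eta(1+O(\delta))$ by comparison.

Take $p$ and $y$ at this $\mu$. Write $(1-m)p^6=\bar g\,[1+\gamma(y)]$, where $\gamma$ has zero mean, and put $u=p\,v(y)/\sqrt{V_0\bar g}$. Then

$$v''=\lambda^2v-2(1+\gamma)v^3.\tag{11}$$

The function $\gamma$ is even, and $\int_0^1|\gamma|=O(\delta)$. Linearizing Eq. (7) gives $\int_0^1p\cos2\pi x\,dx=V_0\delta/[2(\pi^2+\lambda^2)]+O(\delta^2)$. Consequently,

$$\gamma_1=\int_0^1\gamma\cos2\pi y\,dy=\delta\left(\frac{3V_0}{\pi^2+\lambda^2}-1\right)+O(\delta^2),\tag{12}$$

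so $|\gamma_1|\ge c\delta$ for small $\lambda$ and $\delta$.

With $\Phi(t)=\lambda\operatorname{sech}\lambda t$, we have $v=\Phi(y-\xi)+O(\delta\lambda)$ uniformly. Equation (11) then excludes a negative minimum, so $v>0$.

Let $\Gamma=\int_0^y\gamma$, which is odd, periodic and $O(\delta)$. In terms of $w=v'+2\Gamma v^3$, Eq. (11) becomes the divergence-free system

$$v'=w-2\Gamma v^3,\qquad w'=\lambda^2v-2v^3+6\Gamma v^2(w-2\Gamma v^3).\tag{13}$$

*Step 2: solutions decaying on one side.* Let $y$ be real, $\sigma$ complex, and $t=y-\sigma$. We work in the domain

$$\varrho:=\frac\pi{2\lambda}-|\operatorname{Im}\sigma|\ge1,\qquad\operatorname{Re}t\le\varrho .$$

Put $q=|\Phi(t)|$ and $k=\lambda+q$. Since $q^2=\lambda^2/[\sinh^2(\lambda\operatorname{Re}t)+\sin^2\lambda\varrho]$, we have $k\le C$ and $\int q^2dy\le C$. Moreover, $q$ increases with $y$ up to a bounded factor.

The equation $Z''=(\lambda^2-6\Phi^2)Z$ has the solutions $\Phi'$ and

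$$Z=-\frac{\cosh\lambda t-3\operatorname{sech}\lambda t+3(\lambda t\mp i\pi/2)\operatorname{sech}\lambda t\tanh\lambda t}{2\lambda^3},$$

with $\Phi'Z'-\Phi''Z=1$. We take the upper sign for $\operatorname{Im}t\ge0$ and the lower sign otherwise. Then $Z$ has a triple zero at the nearest pole of $\Phi$, and for $j\le3$

$$|\Phi^{(j)}|\le Cqk^j,\qquad|Z^{(j)}|\le Ck^{j-2}/q .$$

Write $(v,w)=(\Phi,\Phi')+a(\Phi',\Phi'')+b(Z,Z')$. Then $a'=Z'F_1-ZF_2$ and $b'=\Phi'F_2-\Phi''F_1$, where

$$F_1=-2\Gamma v^3,\qquad F_2=6\Gamma v^2(w-2\Gamma v^3)-2(v-\Phi)^2(v+2\Phi).$$

On the ball $|a|\le C_0\delta$, $|b|\le C_0\delta q^2k^3$, this gives

$$a'=-2\Gamma\,(Z\Phi^3)'+O(\delta^2q^2),\qquad b'=\tfrac12\Gamma\,(\Phi^4)''+O(\delta^2q^4k^3).\tag{14}$$

In the weighted norm of the ball, the remainders have Lipschitz constants $O(\delta q^2)$ and $O(\delta q^4k^3)$.

Integrate from $-\infty$. In the leading terms integrate once by parts, using the periodic $O(\delta)$ primitive of $\Gamma$. Since $|(Z\Phi^3)''|\le Cq^2$ and $|(\Phi^4)'''|\le Cq^4k^3$, these terms contribute $O(\delta)$ and $O(\delta q^2k^3)$. For large $C_0$ and small $\delta$ we obtain a contraction. Its fixed point $(v^-,w^-)(y,\sigma)$ satisfies

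$$v^-=\Phi+O(\delta qk),\qquad w^-=\Phi'+O(\delta qk^2).\tag{15}$$

The iterates for $(v,w)$ do not depend on the sign chosen in $Z$, so the solution is holomorphic in $\sigma$. It is characterized by $v^-/\Phi\to1$ as $y\to-\infty$. Hence it is invariant under $(y,\sigma)\to(y+1,\sigma+1)$. Its mirror image is $(v^+,w^+)(y,\sigma)=(v^-,-w^-)(-y,-\sigma)$.

Our positive localized solution can be written as

$$v=v^-(\cdot,\sigma_0+\theta)=v^+(\cdot,\sigma_0-\theta)$$

with real $\sigma_0$ and $\theta$. By Eq. (15), $v=\lambda(1+O(\delta))$ at both points $\sigma_0\pm\theta$. Since $v$ is close to a single sech, $\lambda\theta$ is small, and both expansions apply at $y=\sigma_0$. Equating the values of $w$ there gives $\Phi'(\theta)=O(\delta\lambda^3)$. Hence $\theta=O(\delta)$.

*Step 3: a periodic holomorphic function.* Keep this $\theta$, and define

$$\Delta=(\Delta_v,\Delta_w)=(v^-,w^-)(y,\sigma+\theta)-(v^+,w^+)(y,\sigma-\theta).$$

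Averaging the Jacobian of system (13) between the two solutions gives the exact linear system

$$\partial_y\Delta=\begin{pmatrix}f_1&1\\ \lambda^2-6\Phi^2+f_2&-f_1\end{pmatrix}\Delta .$$

At $y=\operatorname{Re}\sigma$ we have $1/\varrho\le q\le\pi/(2\varrho)$, $k\le2q$ and $|\Phi''|\ge q^3$. Equation (15) gives $f_1=O(\delta q^2)$ and $f_2=O(\delta q^3)$ there.

The vector $X=(\Delta_w/\Phi'',\ \Phi'\Delta_w-\Phi''\Delta_v)$ obeys $\partial_yX=BX$, with

$$\begin{aligned}B_{11}=-B_{22}&=f_2\Phi'/\Phi''-f_1=O(\delta q^2),\\ B_{12}&=(6\Phi^2-\lambda^2-f_2)/\Phi''^2=O(q^{-4}),\\ B_{21}&=f_2\Phi'^2-2f_1\Phi'\Phi''=O(\delta q^7).\end{aligned}$$

From now on we set $y=\operatorname{Re}\sigma$. Then $X$ and $B$ are 1-periodic in $\sigma$, so they are defined on the cylinder $|\operatorname{Im}\sigma|\le\Omega:=\pi/(2\lambda)-1$, where

$$\bar\partial X=\tfrac12BX .$$

By the mirror symmetry, $X_1,B_{12},B_{21}$ are even in $\sigma$, while $X_2,B_{11},B_{22}$ are odd.

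Let $\mathcal C$ be the area integral operator on the cylinder with kernel $\cot\pi(\sigma-\sigma')-i\operatorname{sgn}\operatorname{Im}\sigma'$. It is a right inverse of $\bar\partial$, and it reverses parity. The singularity of the kernel is integrable. Away from it the kernel is bounded, and it decays exponentially unless $\operatorname{Im}\sigma'$ lies between $0$ and $\operatorname{Im}\sigma$. Therefore $|g|\le q^j$ implies $|\mathcal Cg|\le Cq^{j-1}$ for each $j\ge2$.

It follows that $Y\mapsto\mathcal C(BY)$ has norm $O(\delta^{1/2})$ with respect to $\sup(|Y_1|+\delta^{-1/2}q^{-6}|Y_2|)$. So the equation

$$Y=(1,0)+\tfrac12\mathcal C(BY)$$

has a continuous solution $Y=(1,0)+O(\delta^{1/2})$, with $Y_1$ even and $Y_2$ odd. Since $B$ is traceless, $W=Y_1X_2-Y_2X_1$ satisfies $\bar\partial W=0$. Thus $W$ is holomorphic, odd and periodic:

$$W=\sum_{n\ge1}W_n\sin2\pi n\sigma .$$

Moreover $W(\sigma_0)=0$, because $\Delta$ vanishes at $\sigma_0$.

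*Step 4: the zeros of $W$.* On the boundary $\varrho=1$ we have $X=O(\delta)$. To first order, the shifts $\pm\theta$ act along $(\Phi',\Phi'')$, which does not contribute to $X_2$. By Eq. (14) and its mirror image, on the boundary

$$W=\tfrac12\int_{-\infty}^{\infty}\Gamma(y)\,(\Phi^4)''(y-\sigma)\,dy+O(\delta^{3/2}).$$

We compute the Fourier coefficients along the boundary, using $\int\Phi^4e^{i\kappa t}dt=\pi\kappa(\kappa^2+4\lambda^2)/[6\sinh(\pi\kappa/2\lambda)]$. This gives $|W_n|\le C\delta e^{-2\pi n\Omega}$ and

$$W_1=-\frac{8\pi^3(\pi^2+\lambda^2)}{3\sinh(\pi^2/\lambda)}\,\gamma_1+O(\delta^{3/2}e^{-2\pi\Omega}).$$

By Eq. (12), $|W_1|\ge c\delta e^{-2\pi\Omega}>\sum_{n\ge2}n|W_n|$ for small $\lambda$ and $\delta$. So the real zeros of $W$ are those of $\sin2\pi\sigma$, and $2\sigma_0$ is an integer. Then

$$v(2\sigma_0-y)=v^-(y-2\sigma_0,\theta-\sigma_0)=v(y).$$

Thus $u$ is of type L or N, and property (b) completes the proof. ∎

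### D. High powers

Consider any sequence of crystals $V=V_*(1-m)$, with $0\le m\le1$, $c\le V_*\le C$ and $\eta=V_*P/2\to\infty$. Since the sequence is arbitrary, the conclusions will be uniform. Put $\alpha=V_*/\eta^2$, $s=\eta x$ and $u=\alpha^{-1/2}v(s)$. A GS minimizes $E_0+J$ under the constraint $\int v^2=2$, where

$$J(v)=\int m\,G(v)\,ds,\qquad G(v)=v^4-2\alpha v^2 .$$

It solves $v''=Kv$, with $K=\omega-2\alpha m-2(1-m)v^2$. Minimality under translations gives the force balance

$$\int m\,[G(v)]'\,ds=0.\tag{16}$$

For any translate $\tilde Q$ of $Q$, minimality also gives

$$0\le E_0(v)-E_0(Q)\le J(\tilde Q)-J(v).\tag{17}$$

In each application below, some translate has $J(\tilde Q)\le o(1)$. Since $J(v)\ge-4\alpha$, we get $\int mv^4\to0$, and $\|v-Q(s-s_0)\|_{H^1}\to0$ by (F1). Here $s_0$ denotes the best center. Multiplying the equation by $v$ gives

$$|\omega-1|\le C\left(\|v-Q(s-s_0)\|_{H^1}+|J(v)|+\alpha\right).$$

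If $v$ is even about some point, the distance from $s_0$ to that point tends to zero.

For $|s-s_0|\ge3$ we have $K>0.9$. By Riccati comparison, the outward decay rate $|v'/v|$ lies between the extremes of $\sqrt K$ on the remaining tail. Hence

$$|v'/v|\ge0.9,\qquad|v'/v|=1+O(|\omega-1|+\alpha+v^2).\tag{18}$$

The function $G(v)$ is negative only on the two tails where $v^2<2\alpha$. Its negative part therefore satisfies

$$\int G(v)_-\,ds\le C\alpha^2.\tag{19}$$

To prove uniqueness and symmetry we use the normalized-difference method (cf. Ref. [16]).

**Lemma 2.** *Let $v_1\ne v_2$ be positive GSs of the same problem, with both centers tending to $0$. Put $\varepsilon=\|v_1-v_2\|_\infty+|\omega_1-\omega_2|$, $\zeta=(v_1-v_2)/\varepsilon$ and $\nu=(\omega_1-\omega_2)/\varepsilon$. Then $|\zeta|+|\zeta'|\le Ce^{-|s|/2}$, and*

$$|\nu|\le C\left[\max_i\left(\|v_i-Q\|_\infty+|\omega_i-1|\right)+\alpha+\int mQ^2ds\right]\to0.\tag{20}$$

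*Along a subsequence, $\zeta\to c_*Q'$ locally in $C^1$, with $c_*\ne0$.*

*Proof.* We have $\zeta''=\tilde K\zeta+\nu v_2$, where $\tilde K=\omega_1-2\alpha m-2(1-m)(v_1^2+v_1v_2+v_2^2)$. The comparison principle on $|s|\ge3$ gives the decay. Testing with $R$ gives

$$\nu\int Rv_2=\int Q\zeta+\int R\,(1-6Q^2-\tilde K)\,\zeta .$$

Equality of the powers gives $\int(v_1+v_2)\zeta=0$, and Eq. (20) follows. Any limit of $\zeta$ lies in the kernel of $\mathcal L$. It is nonzero, because $\|\zeta\|_\infty\to1$ and the decay is uniform. ∎

*Proof of Theorem 2.* Here $V_*=V_0$. Let $\tau=\eta d_1$ and $\bar\tau=\min(\tau,1)$. Center $\tilde Q$ in a nonlinear stripe so that $\tilde Q^2=\alpha$ at the nearest edge. Then $G(\tilde Q)\le-\alpha\tilde Q^2$ in all linear stripes. By Eqs. (17) and (19),

$$-C\alpha^2\le J(v)\le J(\tilde Q)\le-c\bar\tau\alpha^2.\tag{21}$$

Hence $v=Q+O(\alpha)$ and $\omega=1+O(\alpha)$, where $s$ is now measured from $s_0$. The center of mass is at $s=O(\alpha)$.

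Equation (21) implies $\int mv^4\le2\alpha\int mv^2\le C\alpha\bar\tau$. Therefore no linear stripe meets $|s|\le3$. After a reflection, let $[\ell,\ell+\tau]$ be the nearest one. The other stripes are at distance at least $\eta d_2/2$, and they contribute $O(\bar\tau e^{-c\eta})$ to $J$ and to Eq. (16).

Write $I=v^2(\ell)$ and $I'=v^2(\ell+\tau)$. Equation (21) forces $I\ge c\alpha$, and Eq. (18) gives $I-I'\ge c\bar\tau I$. Equation (16) reads

$$(I-I')(I+I'-2\alpha)=O(\bar\tau e^{-c\eta}),$$

which proves the statement about the intensities.

Next, $I'/I=e^{-2\tau}+O(\alpha)$ by Eq. (18), and $\sqrt I=Q(\ell)+O(\alpha)$. Thus

$$\ell=\tfrac12\ln\left[2(1+e^{-2\tau})/\alpha\right]+O(1/\eta),$$

which is Eq. (5). In particular $1\ll\ell\ll\eta$, so the GS is of type A.

Suppose there are two inequivalent GSs. Place both just to the left of the same linear stripe. Their centers differ by $O(1/\eta)$, so Eq. (20) gives $\nu=O(1/\eta)$. The function $\phi=\varepsilon^{-1}\ln(v_1/v_2)$ obeys

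$$(v_1v_2\phi')'=\left[\nu-2(1-m)(v_1+v_2)\zeta\right]v_1v_2 .$$

Integration from $+\infty$ yields $|\phi'|\le C(|\nu|+e^{-s})$ for $s\ge4$. Locally, $\phi\to-c_*\tanh s$. Hence $\phi=-c_*+o(1)$ and $\phi'=o(1)$ on $[\ell,\sqrt\eta]$.

Let $I_4=\int v_1^4$ and $I_2=\alpha\int v_1^2$, taken over the part of the nearest stripe with $s\le\sqrt\eta$. Both are of exact order $\bar\tau\alpha^2$. Since $[G(v)]'=4(v^4-\alpha v^2)v'/v$, Eq. (16) gives $I_4/I_2\to1$. The difference of the two identities (16), divided by $\varepsilon$, gives instead $2I_4/I_2\to1$. In both cases the omitted regions contribute only $O(\bar\tau e^{-\sqrt\eta})$. This contradiction proves uniqueness. ∎

*Proof of Theorem 1.* Choose $\eta_1$ above all roots of $T_{L,N}=V_0$, and so large that Theorem 2 applies for all $\eta\ge\eta_1$ and $\delta\le\frac12$. Choose $\eta_0$ below all the roots and as in Lemma 1. For small $\delta$, Section III B covers the range $[\eta_0,\eta_1]$.

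For $\eta\le\eta_0$, Lemma 1 shows that $U$ is strictly monotone on $[0,\frac12]$. By continuity, the direction of monotonicity is the same as at $\eta_0$. So the GS is unique, and it keeps its type all the way down to $P=0$. ∎

### E. The infinite sequence of symmetry breakings

*Proof of Theorem 3.* Count the edge of the stripe as step number $n_0-1$, redefining $x_{n_0-1}=d_2/2$ and $h_{n_0-1}=V_0$. Then

$$V_*=\sum_jh_j,\qquad V_*m=\sum_jh_jm_j,\qquad V_*J=\sum_jh_jJ_j,\qquad J_j=\int m_jG\,ds .$$

Here $m_j=0$ for $\bar x\le x_j$, and $m_j=1$ for $\bar x\ge x_j+x_j^2$ (for $\bar x>x_j$ at the edge). Also $x_{j+1}\le x_j/8$, and $h_{j+1}/h_j=e^{-4j(j+1)}$ for $j\ge n_0$.

For a GS or a translate of $Q$, let $\bar x_0$ be the value of $\bar x$ at its center. Equations (18) and (19) give

$$-C\alpha^2\le J_j\le C,\qquad|J_j|\le Ce^{-\eta x_j/2}\quad\text{if }\bar x_0\le x_j/2.\tag{22}$$

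We argue along an arbitrary sequence with $n\to\infty$ and $M\ge n$.

*Asymmetric windows.* Here $\eta x_n\ge ce^{n/2}\gg\ln\eta$, $\eta x_n^2\to0$, and $h_{n+1}=O(e^{-2n}h_n\alpha^2)$.

Center $\tilde Q$ inside step $n$, so that $\tilde Q^2=\alpha$ at the nearest point with $\bar x=x_n$. Then $J_j\le0$ for $j<n$, $J_n\le-c\alpha^2$, and the inner steps contribute $O(h_{n+1})$. By Eq. (17), every GS has $J\le-ch_n\alpha^2$.

For a GS of type N, Eq. (22) would give

$$|J|\le Ch_{n+1}+C\exp(-ce^{n/2})=o(h_n\alpha^2),$$

a contradiction. Type L is excluded because $\int mv^4\to0$. So every GS is of type A.

*Symmetric windows.* Passing to a subsequence, we may assume $\eta x_n\to a>0$. Also $\eta x_{n-1}\ge ce^{2n}$, and $\alpha^2h_j=o(h_{j+1})$ uniformly in $j<n$. Define

$$F(s_0)=\int_{|s|>a}Q^4(s-s_0)\,ds .$$

This function increases strictly with $|s_0|$, toward $4/3$. The trial function centered at $\bar x=0$ shows that every GS satisfies

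$$V_*J\le h_n[F(0)+o(1)].\tag{23}$$

Suppose $\bar x_0>x_{n-1}/2$, and let $j\le n-1$ be the least index with $\bar x_0>x_j/2$. The steps before $j$ contribute $O(\exp(-ce^{2n}))=o(h_n)$. The center is at scaled distance at least $\eta x_j/4\to\infty$ from the set where $m_{j+1}<1$, so $J_{j+1}\to4/3$. All the remaining steps contribute at least $-C\alpha^2h_j=-o(h_{j+1})$. Thus $V_*J\ge h_n[4/3-o(1)]$, contrary to Eq. (23).

Hence $\bar x_0\le x_{n-1}/2$. Measuring $s$ from the nearest midpoint, we now have $V_*J=h_n[F(s_0)+o(1)]$. Equation (23) forces $s_0\to0$.

It remains to show that the symmetry is exact. If $v$ is not even, apply Lemma 2 to $v_1=v(s)$ and $v_2=v(-s)$. The function $\Theta=[G(v_1)-G(v_2)]/\varepsilon$ tends to $4c_*Q^3Q'$ locally in $C^1$, and $|\Theta'|\le Ce^{-|s|}$. By Eq. (16),

$$\sum_jh_j\int m_j\Theta'\,ds=0 .$$

The terms with $j\ne n$ add up to $o(h_n)$. For $j=n$, however,

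$$\int m_n\Theta'\,ds\to-8c_*Q^3(a)Q'(a)\ne0 .$$

This contradiction shows that every GS is of type N. ∎

## IV. CONCLUSION

The double SSB discovered numerically in Ref. [7] has been proved for the global GS of Eq. (1) with thin linear stripes. In this regime the full sequence of transitions is known on $0<P<\infty$, and it is governed by the perfect-square potential (10). For arbitrary stripe widths, the high-power GS is a unique surface-type soliton, located by Eq. (5).

The competition between the two potentials puts no limit on the number of SSBs. A step of the profile repels the soliton while the intensity at the step exceeds $2$, and attracts it once the soliton has become narrow enough. Nested steps repeat this mechanism indefinitely.

Several questions remain open. Theorem 1 gives no explicit bound on $d_1/D$ and omits the two borderline values of $V_0D^2$. For $d_1=d_2$, the sequence of transitions at moderate powers in the ungraded crystal still rests on the computations of Ref. [7]. The powers in Theorem 3 grow very rapidly, and it would be useful to find profiles with three or four SSBs at accessible powers.
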